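\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\EFO}{\exists^{+}\mathrm{FO}}
\newcommand{\CL}{\mathrm{C}}
\newcommand{\CS}{\mathbf{Struct}(\sigma)}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\HP}{\textnormal{(HP)}}
\newcommand{\HPs}{\textnormal{(HP${}^{\#}$)}}
\DeclareMathOperator{\Path}{Path}
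\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Equi-resource homomorphism preservation by parity]{Equi-resource Homomorphism Preservation by Parity:\\ Counting, Finite Structures and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramsky and Reggio derived an equi-resource homomorphism preservation theorem from four axioms on an arboreal adjunction. We show that two of them are redundant. When colimits are stable under pullback along embeddings, as they are for relational structures, half of one axiom suffices. In that case bisimilarity improves to isomorphism, and the construction preserves finiteness. This gives equirank preservation and interpolation theorems for infinitary counting logic, an equirank-variable theorem for the same logic, and an equidepth theorem for hybrid logic, all valid on finite structures. In the other direction, the property fails for the pebbling comonad: for each $n\geq 3$, some $n$-variable infinitary sentence is preserved under homomorphisms but has no existential positive equivalent in $n$ variables.
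\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
An \emph{equi-resource} homomorphism preservation theorem turns a sentence preserved under homomorphisms into an existential positive sentence without increasing a given resource, such as the quantifier rank. Abramsky and Reggio~\cite{AR24} expressed such theorems as a property \HP\ of an arboreal adjunction. They also introduced a stronger property \HPs, which corresponds to logics that can count. Their main theorem derives \HP\ from two axioms (E1)--(E2) on the ambient category and four axioms (A1)--(A4) on the adjunction. Its proof builds infinite saturated objects, and it gives neither \HPs\ nor a result on finite structures.

We replace saturation by a parity construction. Roughly, the even sets of plays in a structure form one new structure and the odd sets form another. The first contains the given structure, the second maps to its unravelling, and the game cannot tell them apart. This yields \HPs, also in the finite, from a single condition on the adjunction. We then show that the condition cannot be omitted.

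\subsection{Extended discussion}
Rossman~\cite{Ros08} proved the equirank theorem for first-order logic over all structures. Over finite structures he obtained preservation with a non-elementary increase in rank, later reduced to a polynomial one~\cite{Ros17}. The strongest earlier result that we know is his equirank theorem for first-order logic on finite structures~\cite{Ros25}. It also controls the number of variables, and it is proved by applying a Cai--F\"urer--Immerman construction to minimal models.

Let $\CL_k$ be infinitary logic with counting quantifiers, restricted to quantifier rank at most $k$. Let $\EFO_k$ be existential positive first-order logic of rank at most $k$. A superscript $n$ restricts either logic to $n$ variables. In the next two theorems the vocabulary is finite and relational, $k,n\geq 1$, and $\K$ is either the class of all structures or the class of finite structures.

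\begin{theorem}\label{t:rank}
Let $A,B\in\K$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Every $\EFO_k$-sentence true in $A$ is true in $B$ if, and only if, there are $A',B'\in\K$ with $A\to A'\equiv^{\CL_k}B'\to B$.
\item $A\equiv^{\EFO_k}B$ if, and only if, $A$ and $B$ are retracts of $\CL_k$-equivalent members of $\K$.
\item Let $\mathcal P,\mathcal Q\subseteq\K$. Suppose that $\varphi\in\CL_k$ holds in every member of $\K$ that receives a homomorphism from a member of $\mathcal P$, and fails in every member of $\K$ that maps to a member of $\mathcal Q$. Then some $\psi\in\EFO_k$ holds throughout $\mathcal P$ and fails throughout $\mathcal Q$.
\end{enumerate}
\end{theorem}

For finite structures, first-order statements of this kind appear in~\cite{Ros08} with a loss in rank. To our knowledge the versions without loss are new even for first-order logic. Our second theorem extends the rank and variable bounds of~\cite{Ros25} to infinitary counting logic.

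\begin{theorem}\label{t:rankvar}
A sentence of $\CL^n_k$ is preserved under homomorphisms between members of $\K$ if, and only if, it is equivalent over $\K$ to a sentence of $\EFO^n_k$.
\end{theorem}

One would like \HP\ to hold for every arboreal adjunction over relational structures. The principal test case is the pebbling comonad, which~\cite{AR24} leaves aside. Its logic is the $n$-variable infinitary logic $L^n_{\infty\omega}$.

\begin{theorem}\label{t:pebble}
The $n$-pebbling adjunction satisfies \HP\ for all vocabularies if, and only if, $n\leq 2$. For each $n\geq3$ there is a sentence of $L^n_{\omega_1\omega}$, in a finite vocabulary, that is preserved under homomorphisms and is not equivalent to any existential positive sentence of $L^n_{\infty\omega}$.
\end{theorem}

For comparison, Feder and Vardi~\cite{FV03} proved homomorphism preservation for existential finite-variable infinitary logic, and Dawar and Kreutzer~\cite{DK08} refuted it for least fixed-point logic.

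Sections~\ref{s:logic} and~\ref{s:arboreal} fix notation and record the results we quote. Section~\ref{s:axiomatic} states the main result, Theorem~\ref{t:main}, and derives Theorem~\ref{t:rank} and a theorem for hybrid logic. The axiomatic results are proved in Section~\ref{s:proof}. Sections~\ref{s:rankvar} and~\ref{s:pebble} prove Theorems~\ref{t:rankvar} and~\ref{t:pebble}. Two comments may help the reader.

\begin{description}[leftmargin=*]
\item[Sources of the method] Even and odd companions go back to Cai, F\"urer and Immerman~\cite{CFI92}. Winning a bijective game by translating along local solutions of a linear system is also a familiar device, see \cite{ABD09}. The new steps are to generate the linear system freely from the plays, and to map its odd part back to the plays (Lemma~\ref{l:branch}).
\item[What remains open] The counterexample in Theorem~\ref{t:pebble} uses countably infinite structures, and one extra variable repairs it. We do not decide whether \HP\ holds for the pebbling adjunction relative to finite structures when $n\geq 3$. Nor do we decide whether finitely many extra variables always suffice.
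\end{description}

\section{Logic fragments and games}\label{s:logic}

Vocabularies $\sigma$ are relational, with positive arities, and all logics include equality, $\top$ and $\bot$. The category of $\sigma$-structures and homomorphisms is $\CS$. Its embeddings are the inclusions of induced substructures, up to isomorphism. We write $A\to B$ if there is a homomorphism from $A$ to $B$, and $A\equiv^{\mathcal L}B$ if $A$ and $B$ satisfy the same sentences of $\mathcal L$. Graph parameters of a structure refer to its Gaifman graph.

Duplicator wins the unbounded $n$-pebble game on $A$ and $B$ exactly when they agree on $L^n_{\infty\omega}$. If she wins the existential $n$-pebble game from $A$ to $B$, existential positive sentences of $L^n_{\infty\omega}$ pass from $A$ to $B$. For finite $\sigma$, equivalence in the $r$-round $n$-pebble game has finitely many classes, each defined by an $n$-variable first-order sentence. See \cite{KV95,Lib04}.

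In a round of the \emph{bijective} game, Spoiler lifts a pair of pebbles, Duplicator chooses a bijection $f\colon A\to B$, and Spoiler places the pair on some $(v,f(v))$. Duplicator must maintain a partial isomorphism. If she survives $k$ rounds with $n$ pairs, then $A\equiv^{\CL^n_k}B$. If she survives $k$ rounds with a fresh pair used in each, then $A\equiv^{\CL_k}B$~\cite{Hel96}.

We use three further facts, for finite $\sigma$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There are finitely many first-order sentences of rank at most $k$, up to equivalence. Every structure of tree-depth at most $k$ is homomorphically equivalent to a finite one of tree-depth at most $k$, and these fall into finitely many homomorphic equivalence classes~\cite{Ros08}.
\item\label{F2} The \emph{depth} of a rooted tree decomposition is the largest number of vertices that occur in the bags of one branch. If a finite structure $X$ has a tree decomposition of width less than $n$ and depth at most $k$, then $\{A\mid X\to A\}$ is definable in $\EFO^n_k$. (Quantify each vertex at its topmost bag, reusing variables.)
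\item\label{F3} In a round of the \emph{cops and robber game}, one cop leaves the graph and announces a destination. The robber runs along a path that avoids the other cops, and is caught if he ends at that destination. If $n$ cops, initially off a finite graph, can catch the robber within $k$ rounds, then the graph has a tree decomposition as in~\ref{F2}. This is the monotonicity theorem of Adler and Fluck~\cite{AF24}, for the game of~\cite{FSS24}.
\end{enumerate}

\section{Arboreal categories}\label{s:arboreal}

Categories are locally small and well-powered. Given a proper factorisation system, we call its two classes \emph{quotients} and \emph{embeddings}, and by a subobject we mean one represented by an embedding. A \emph{path} is an object whose subobjects form a finite chain. A \emph{path embedding} is an embedding whose domain is a path, and $\Path X$ is the poset of path embeddings into $X$ up to isomorphism.

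For the definition of an arboreal category see~\cite{AR23}, with the correction in~\cite{JR26}. Our main result uses only two of its consequences.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\Path X$ is a rooted tree in which every node has finite height, and $X$ is the colimit of its path embeddings.
\item\label{P2} A quotient of a path is a path.
\end{enumerate}

A \emph{resource-indexed arboreal adjunction} provides, for each $k>0$, an arboreal category $\Ca_k$ and functors $L_k\colon\Ca_k\to\E$ and $R_k\colon\E\to\Ca_k$ with $L_k\dashv R_k$. Put $G_k=L_kR_k$. The transpose of $g\colon X\to R_ka$ is $g^\#\colon L_kX\to a$, and $(-)^\flat$ is the inverse operation. For $a,b\in\E$ we write:
\begin{itemize}
\item $a\to_k b$ if there is an arrow $R_ka\to R_kb$, or equivalently an arrow $G_ka\to b$;
\item $a\leftrightarrow_k b$ if $R_ka$ and $R_kb$ are bisimilar;
\item $a\cong_k b$ if $R_ka$ and $R_kb$ are isomorphic.
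\end{itemize}
Objects $X,Y$ that have a product are bisimilar exactly when there is a \emph{back-and-forth system} between them \cite[Theorem~6.4]{AR23}. This is a bisimulation between the trees $\Path X$ and $\Path Y$ which relates the roots and relates only embeddings with isomorphic domains.

\begin{definition}[\cite{AR24}]
The adjunction satisfies \HP\ if, for each $k$, every class of objects of $\E$ that is closed under morphisms and under $\leftrightarrow_k$ is upwards closed under $\to_k$. The stronger property \HPs\ has $\cong_k$ in place of $\leftrightarrow_k$. For the versions \emph{relative to} a full subcategory $\E'$, we take classes of objects of $\E'$ and read all closure conditions inside $\E'$.
\end{definition}

\begin{example}[Ehrenfeucht--Fra\"iss\'e]\label{e:EF}
Let $\E=\CS$. The object $R_kA$ is the forest of non-empty sequences in $A$ of length at most $k$. A relation holds of pairwise comparable sequences when it holds of their last entries, and an extra binary symbol $I$ records equality of last entries in the same way. The functor $L_k$ forgets the order and takes the quotient by $I$, so $G_kA$ has tree-depth at most $k$. For finite $\sigma$, the relation $\to_k$ is preservation of $\EFO_k$. An isomorphism $R_kA\cong R_kB$ is a winning strategy in the $k$-round bijective game, so it gives $A\equiv^{\CL_k}B$. See \cite{AS21,AR24}.
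\end{example}

\begin{example}[Hybrid]\label{e:hybrid}
Let $\sigma$ consist of a binary symbol $E$ and finitely many unary symbols, and let $\E$ be the category of pointed $\sigma$-structures. Modify Example~\ref{e:EF} by taking the sequences of length at most $k+1$ that start at the point and in which each later entry is an $E$-successor of some earlier one. Abramsky and Marsden~\cite{AM21} show that $\leftrightarrow_k$ is equivalence in hybrid logic (with $\downarrow$ and $@$) of hybrid modal depth at most $k$. They also show that $\to_k$ is preservation of its existential positive fragment.
\end{example}

\begin{example}[Pebbling]\label{e:pebble}
Plays of the $n$-pebble game give an adjunction for which $\leftrightarrow_n$ and $\to_n$ say that Duplicator wins the $n$-pebble game and the existential $n$-pebble game, respectively. The structure $\mathbb P_nA$ of such plays satisfies $\mathbb P_nA\to A$ and $A\to_n\mathbb P_nA$, and its finite substructures have tree-width less than $n$. See \cite{ADW17,AS21}.
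\end{example}

\section{An axiomatic approach}\label{s:axiomatic}

\subsection{The axioms and the main theorem}
We assume throughout that $\E$ has finite limits and small colimits, which is axiom (E1) of~\cite{AR24}, and that it carries a proper factorisation system. We consider one further condition on $\E$ and one on the adjunction.
\begin{enumerate}
\item[(S)] For every embedding $s\emb a$, the pullback functor $\E/a\to\E/s$ preserves small colimits.
\item[(M)] For every path embedding $m\colon P\emb R_ka$, the transpose $m^\#\colon L_kP\to a$ is an embedding.
\end{enumerate}
Informally, (M) says that a play never forgets an element that it has visited.

\begin{theorem}\label{t:main}
Assume \textnormal{(S)} and \textnormal{(M)}. For all $a\in\E$ and $k>0$ there are objects $a^0,a^1$ such that
\[
a\text{ is a retract of }a^0,\qquad a^0\cong_k a^1,\qquad G_ka\text{ is a retract of }a^1.
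\]
If $\Path(R_ka)$ is finite, then $a^0$ and $a^1$ are finite colimits of subobjects of $a$.
\end{theorem}

The proof is given in Section~\ref{s:parity}.

\begin{corollary}\label{c:HP}
Under \textnormal{(S)} and \textnormal{(M)}, property \HPs\ holds. It also holds relative to any full subcategory that contains $a^0$ and $a^1$ whenever it contains $a$.
\end{corollary}
\begin{proof}
If $a\to_kb$, then $a^1\to G_ka\to b$. Hence $a\to a^0\cong_ka^1\to b$.
\end{proof}

For comparison, the remaining axioms of~\cite{AR24} are these.
\begin{enumerate}
\item[(E2)] The pushout of a span of embeddings consists of embeddings, is a pullback, and is stable under pullback along embeddings.
\item[(A1)] The paths of $\Ca_k$ form a category equivalent to a finite one.
\item[(A2)] $L_kP$ is finitely presentable for every path $P$.
\item[(A3)] Condition (M) holds. Conversely, $m\colon P\to R_ka$ is an embedding if $m^\#$ is an embedding and the path $P$ embeds in some $R_ke$.
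\item[(A4)] A ``path restriction property'', which we shall not need.
\end{enumerate}
We do not claim that (E2) implies (S). For categories that are only known to satisfy (E2), we prove the following strengthening of the main theorem of~\cite{AR24} in Section~\ref{s:original}.

\begin{theorem}\label{t:original}
Axioms \textnormal{(E1)}, \textnormal{(E2)}, \textnormal{(A2)} and \textnormal{(A3)} imply \HP.
\end{theorem}

\subsection{Counting logic and hybrid logic}
The category $\CS$ satisfies (S). Indeed, the universe of a colimit is the colimit of the universes, and its relations are the unions of the images of the relations. Both operations commute with taking the preimage of an induced substructure. Pointed structures satisfy (S) too: their colimits are computed by adding the point to the diagram, and every subobject contains the point.

In Examples~\ref{e:EF} and~\ref{e:hybrid}, a path embedding into $R_kA$ is the chain of prefixes of one sequence, possibly empty. Its transpose is the inclusion of the substructure induced on the entries of that sequence. So (M) holds. If $A$ is finite then so is $\Path(R_kA)$, and therefore so are $A^0$ and $A^1$.

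\begin{proof}[Proof of Theorem~\ref{t:rank}]
The ``if'' directions of (a) and (b) hold because $\EFO_k\subseteq\CL_k$ and homomorphisms preserve $\EFO_k$. For the other direction of (a), take $A'=A^0$ and $B'=A^1$.

For (b), take the disjoint unions $A^0\sqcup B^1$ and $A^1\sqcup B^0$. Since $B^1\to G_kB\to A$, the first retracts onto $A$. Likewise, the second retracts onto $B$. Duplicator wins the bijective game on them by playing her two strategies side by side.

For (c), use \ref{F1} to form the conjunction $\psi_A$ of the $\EFO_k$-sentences true in $A$, and then the disjunction $\psi$ of the $\psi_A$ with $A\in\mathcal P$. Suppose that some $B\in\mathcal Q$ satisfies one of these $\psi_A$. Then (a) gives $A'\equiv^{\CL_k}B'$ with $A'\models\varphi$ and $B'\not\models\varphi$, which is impossible.
\end{proof}

The hybrid adjunction fails (A4), as noted in~\cite{AR24}. It is covered by Theorem~\ref{t:main}.

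\begin{theorem}\label{t:hybrid}
A hybrid sentence of depth at most $k$ is preserved under homomorphisms of pointed structures if, and only if, it is equivalent to an existential positive hybrid sentence of depth at most $k$. The same holds over finite pointed structures.
\end{theorem}
\begin{proof}
Suppose the sentence is preserved. By Corollary~\ref{c:HP} and Example~\ref{e:hybrid}, its class of models, or of finite models, is upwards closed under preservation of the existential positive fragment of depth $k$. That fragment is finite up to equivalence, so a disjunction of conjunctions as in the previous proof defines the class. The converse is immediate.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:original}}\label{s:proof}

Fix $k$ and $a\in\E$, and omit the subscript $k$ from $L$, $R$ and $G$.

\subsection{The parity construction}\label{s:parity}
Assume (S) and (M). Let $Z=\Path(Ra)$, and choose a representative $m_z\colon P_z\emb Ra$ of each $z\in Z$. By (M), $m_z^\#$ represents a subobject $\beta_z$ of $a$, and $z\leq z'$ implies $\beta_z\leq\beta_{z'}$. Since $L$ preserves colimits, \ref{P1} gives
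\[
Ga\cong\colim_{z\in Z}\beta_z.
\]
Let $\Su$ be the poset of finite meets of the $\beta_z$, including the empty meet $a$. For $s\in\Su$ with $s\leq\beta_z$, let $[z]_s$ be the least $u\leq z$ such that $s\leq\beta_u$. The ancestors of a node form a chain, so
\begin{equation}\label{eq:first}
[[z]_s]_{s'}=[z]_{s'}\quad\text{and}\quad[z']_s=[z]_s\qquad\text{whenever }s'\leq s\leq\beta_z\text{ and }z\leq z'.
\end{equation}

Define a presheaf $T$ on $\Su$ as follows. The set $T(s)$ consists of the minimal nodes $u$ with $s\leq\beta_u$, and restriction to $s'\leq s$ is $u\mapsto[u]_{s'}$. We identify finite subsets of $T(s)$ with vectors in the $\mathbb F_2$-vector space with basis $T(s)$, and extend the restriction maps linearly. These maps preserve the sum of the coefficients. We thus obtain presheaves
\[
V^i(s)=\{x\subseteq T(s)\mid x\text{ is finite and }|x|\equiv i\bmod 2\},\qquad i\in\{0,1\}.
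\]
Singletons give a natural transformation $T\to V^1$. The next lemma is the key step.

\begin{lemma}\label{l:branch}
The transformation $T\to V^1$ has a natural left inverse $\rho\colon V^1\to T$.
\end{lemma}
\begin{proof}
Fix an auxiliary linear order on the children of each node of $Z$. Given $x\in V^1(s)$, call a node $z$ \emph{$x$-odd} if the number of $u\in x$ with $u\geq z$ is odd. The root is $x$-odd. If $z$ is $x$-odd and $s\not\leq\beta_z$, then $z\notin x$, so $z$ has a finite non-zero number of $x$-odd children.

Start at the root and move to the first $x$-odd child for as long as $s\not\leq\beta_z$ at the current node $z$. The current node is always below a member of the finite set $x$, so the walk stops. It stops at a member of $T(s)$, which we call $\rho_s(x)$. Clearly $\rho_s(\{u\})=u$.

For naturality, let $x'$ be the restriction of $x$ to $s'\leq s$. Let $z$ be a node with $s'\not\leq\beta_z$, and let $c$ be a child of $z$. For $u\in T(s)$ we have
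\[
u\geq c\iff[u]_{s'}\geq c.
\]
Indeed, $[u]_{s'}$ is an ancestor of $u$, and it is not below or equal to $z$ because $s'\not\leq\beta_z$. Hence $c$ is $x$-odd exactly when it is $x'$-odd. Also $s\not\leq\beta_z$, so neither walk stops at $z$. The two walks therefore coincide up to the first node $u$ with $s'\leq\beta_u$, where the walk for $x'$ stops. This says that $\rho_{s'}(x')=[\rho_s(x)]_{s'}$.
\end{proof}

We now return to $\E$. For a presheaf $X$ on $\Su$, let $\int X$ be the poset of pairs $(s,x)$ with $x\in X(s)$, ordered by restriction. Put
\[
\|X\|=\colim_{(s,x)\in\int X}s.
\]
This defines a functor from presheaves to $\E/a$. For $\beta\in\Su$, let $X_\beta\subseteq X$ be the subpresheaf that agrees with $X$ at all $s\leq\beta$ and is empty elsewhere.

\begin{lemma}\label{l:real}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For the terminal presheaf $1$ we have $\|1\|\cong a$.
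\item $Ga$ is a retract of $\|T\|$.
\item The arrow $\|X_\beta\|\to\|X\|$ is the pullback of $\beta\emb a$ along $\|X\|\to a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) holds because $a$ is the greatest element of $\Su$.

(b) Map $\beta_z$ to $\|T\|$ by the colimit injection at $(\beta_z,[z]_{\beta_z})$. In the other direction, map the component at $(s,u)\in\int T$ to $Ga$ by $s\emb\beta_u\to Ga$. Both families are cocones, by \eqref{eq:first}. On $\beta_z$, the composite $Ga\to\|T\|\to Ga$ is $\beta_z\cong\beta_u\to Ga$ with $u=[z]_{\beta_z}\leq z$. This is the colimit injection at $z$, so the composite is the identity.

(c) By (S), the pullback is the colimit of $(s,x)\mapsto s\wedge\beta$ over $\int X$. This is the diagram defining $\|X_\beta\|$, precomposed with
\[
\textstyle\int X\to\int X_\beta,\qquad(s,x)\mapsto(s\wedge\beta,\,x|_{s\wedge\beta}).
\]
The latter map is right adjoint to the inclusion. It is therefore final, and does not change the colimit.
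\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $a^i=\|V^i\|$, with its arrow $\pi^i\colon a^i\to a$. The zero vectors make $1$ a retract of $V^0$, and $T$ is a retract of $V^1$ by Lemma~\ref{l:branch}. By Lemma~\ref{l:real}, $a$ is a retract of $a^0$ and $Ga$ is a retract of $a^1$. If $Z$ is finite, so are the posets $\int V^i$. It remains to show that $Ra^0\cong Ra^1$.

For $z\in Z$, let $a^i_z\emb a^i$ be the pullback of $\beta_z$ along $\pi^i$. By \eqref{eq:first}, the translations
\[
V^0(s)\to V^1(s),\qquad x\mapsto x+\{[z]_s\}\qquad(s\leq\beta_z)
\]
form an isomorphism $V^0_{\beta_z}\cong V^1_{\beta_z}$, and the isomorphism for any $z'\geq z$ extends it. By Lemma~\ref{l:real}(c), we obtain isomorphisms $\tau_z\colon a^0_z\to a^1_z$ over $a$ such that $\tau_{z'}$ extends $\tau_z$ whenever $z\leq z'$.

Let $Q$ be a path and let $q\colon Q\to Ra^0$ be any arrow. Say that $z$ \emph{supports} $q$ if $R\pi^0\circ q$ factors through $m_z$. By \ref{P2} there is a least such $z$, namely the image of $R\pi^0\circ q$. If $z$ supports $q$, then $\pi^0\circ q^\#$ factors through $\beta_z$, so $q^\#$ factors uniquely through $a^0_z$. Let $\Phi(q)\colon Q\to Ra^1$ be the transpose of
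\[
LQ\longrightarrow a^0_z\xrightarrow{\ \tau_z\ }a^1_z\emb a^1.
\]
The compatibility of the $\tau_z$ makes this independent of the choice of $z$. It follows that $\Phi(q\circ g)=\Phi(q)\circ g$ for every arrow $g$ between paths. Since $\tau_z$ lies over $a$, we have $R\pi^1\circ\Phi(q)=R\pi^0\circ q$. Hence the same construction with the $\tau_z^{-1}$ gives an inverse $\Psi$ of $\Phi$.

By \ref{P1}, there is an arrow $f\colon Ra^0\to Ra^1$ with $f\circ m=\Phi(m)$ for all path embeddings $m$. Factoring through the image shows that $f\circ q=\Phi(q)$ for all arrows $q$ from paths. In the same way, $\Psi$ is given by composition with an arrow $f'\colon Ra^1\to Ra^0$. Both $f'\circ f$ and $f\circ f'$ fix every path embedding, so they are identities by \ref{P1}.
\end{proof}

\subsection{Dispensing with (A1) and (A4)}\label{s:original}
Assume (E2), (A2) and (A3). We follow the saturation argument of~\cite{AR24}, which adapts that of~\cite{Ros08}, with two changes. A retraction does the work of (A4). Saturating two objects against each other makes (A1) unnecessary.

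For a path embedding $m\colon P\emb X$, let $i_m\colon S_m\emb X$ be the join of the path embeddings above $m$, and let $m_\star\colon P\emb S_m$ be the corestriction of $m$. We quote two facts from \cite[\S5.2]{AR24}. First, a path embedding factors through $i_m$ exactly when it is comparable with $m$. Second, an arrow that sends $m$ to a path embedding $\ell$ restricts to an arrow $S_m\to S_\ell$.

For $m\colon P\emb Rx$ and $\ell\colon P\emb Ry$, write $m\preceq\ell$ if some $f\colon S_m\to Ry$ satisfies $f\circ m_\star=\ell$. Write $m\sim\ell$ if also $\ell\preceq m$. By the quoted facts, $\sim$ is an equivalence relation. Moreover, $m\sim Rs\circ m$ for every section $s\colon x\to x'$.

\begin{lemma}\label{l:step}
Let $m\sim\ell$, and let $\ell'\colon Q\emb Ry$ be a path embedding above $\ell$. Then there are a section $s\colon x\to x'$ and a path embedding $m'\colon Q\emb Rx'$ extending $Rs\circ m$ such that $m'\sim\ell'$.
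\end{lemma}
\begin{proof}
Write $\ell'=i_\ell\circ j$. The arrows $m^\#$, $\ell^\#$ and $(\ell')^\#$ are embeddings, and hence so are $L\ell_\star$ and $Lj$. Let $x'$ be the pushout of $m^\#$ and $L\ell_\star$, with legs $s\colon x\emb x'$ and $\lambda\colon LS_\ell\emb x'$. A witness to $\ell\preceq m$ yields a left inverse $r$ of $s$. Put $m'=\lambda^\flat\circ j$. It extends $Rs\circ m$, it is an embedding by (A3), and $\lambda^\flat$ shows that $\ell'\preceq m'$.

Let $f$ witness $m\preceq\ell$, and let $q\colon Q'\emb Rx'$ be a path embedding above $m'$. Pull the pushout square back along the embedding $q^\#$. By (E2), $LQ'$ is the pushout over $LP$ of
\[
X_q=LQ'\times_{x'}x\qquad\text{and}\qquad Y_q=LQ'\times_{x'}LS_\ell.
\]
The arrow $Rr\circ q$ extends $m$, so it factors through some $\bar q\colon Q'\to S_m$. Map $X_q$ to $y$ by restricting $(f\circ\bar q)^\#$, and map $Y_q$ to $y$ by restricting $i_\ell^\#$. Both maps equal $\ell^\#$ on $LP$, so they induce $\delta_q\colon LQ'\to y$.

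Both maps are compatible with extending $q$. Hence the arrows $\delta_q^\flat$, together with their restrictions to the paths below $m'$, induce an arrow $S_{m'}\to Ry$. For $q=m'$ we have $Y_q=LQ$, so $\delta_q=i_\ell^\#\circ Lj=(\ell')^\#$. Thus $m'\preceq\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:original}]
Put $x_0=Ga$ and $y_0=a$. The unit $Ra\to RGa$ is a section, so the roots of $\Path(Rx_0)$ and $\Path(Ry_0)$ have $\sim$-related representatives.

Given $x_t$ and $y_t$, apply Lemma~\ref{l:step} to every triple $(m,\ell,\ell')$ up to isomorphism. Let $x_{t+1}$ be the wide pushout of the resulting sections, and define $y_{t+1}$ symmetrically. Let $x_\omega$ and $y_\omega$ be the colimits of the two chains. All the colimit injections involved are sections, so they preserve $\sim$.

By (A2), any finitely many path embeddings into $Rx_\omega$ and $Ry_\omega$ come from a common finite stage. The next stage supplies the required extensions, so $\sim$ gives a back-and-forth system between $Rx_\omega$ and $Ry_\omega$. These objects have the product $R(x_\omega\times y_\omega)$, so they are bisimilar. Therefore $a\to y_\omega\leftrightarrow_kx_\omega\to Ga$, which implies \HP.
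\end{proof}

\section{Bounding rank and variables together}\label{s:rankvar}

Pebble games violate (M), because a play can forget an element and visit it again. The translation argument survives, but Lemma~\ref{l:branch} does not. We prove Theorem~\ref{t:rankvar} by examining minimal models, as Rossman does for first-order logic in~\cite{Ros25}. The new ingredient is Theorem~\ref{t:main}, which shows that minimal models exist for classes defined in counting logic.

\begin{lemma}\label{l:cops}
For every finite structure $X$ there are finite structures $Y^0,Y^1$ and a homomorphism $\pi\colon Y^1\to X$ such that $X\to Y^0\equiv^{\CL^n_k}Y^1$ and the following holds. If $\pi$ has a right inverse, then $n$ cops catch the robber on $X$ within $k$ rounds.
\end{lemma}
\begin{proof}
Let $Z$ be the tree of sequences of at most $k$ moves $(p,v)$, where $1\leq p\leq n$ and $v\in X$. Let $\beta_z$ be the set of elements that carry a pebble after the play $z$. Let $\kappa_z$ be the set of those that carry a pebble other than the one moved last. Both sets are empty at the root. For non-empty $s\subseteq X$ put
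\[
T(s)=\{u\in Z\mid s\subseteq\beta_u,\ s\not\subseteq\kappa_u\}.
\]
If $s\subseteq\beta_z$, let $[z]_s$ be the longest prefix $u$ of $z$ with $s\not\subseteq\kappa_u$. Then $[z]_s\in T(s)$, and $[[z]_s]_{s'}=[z]_{s'}$ for $\emptyset\neq s'\subseteq s$. Define $V^0$ and $V^1$ from $T$ as in Section~\ref{s:parity}.

The elements of $Y^i$ are the pairs $(v,x)$ with $v\in X$ and $x\in V^i(\{v\})$. A relation holds of $((v_1,x_1),\dots,(v_r,x_r))$ if it holds of $(v_1,\dots,v_r)$ in $X$ and some $y\in V^i(\{v_1,\dots,v_r\})$ restricts to every $x_j$. Let $\pi$ be the first projection. The map $v\mapsto(v,\emptyset)$ is a homomorphism $X\to Y^0$.

In the bijective game, Duplicator records the projection $z\in Z$ of the play. When Spoiler lifts pair $p$, she chooses the bijection
\[
(v,x)\mapsto\bigl(v,\ x+\{[z\,(p,v)]_{\{v\}}\}\bigr).
\]
The node $[z]_{\{v\}}$ does not change while a pebble stays on $v$. So after a play with projection $z$, every pebbled pair over $v$ differs by $\{[z]_{\{v\}}\}$. This correspondence respects equality. It also respects relations in both directions, as we see by adding $\{[z]_s\}$ to a witness $y\in V^i(s)$. Hence $Y^0\equiv^{\CL^n_k}Y^1$.

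Now let $v\mapsto(v,x_v)$ be a right inverse of $\pi$. Let $\mu_z(v)$ be the parity of the number of members of $x_v$ that have $z$ as a prefix. Suppose that $v\notin\kappa_z$ occurs in a related tuple, with set of entries $s$ and witness $y$. A node $u\in T(s)$ extends $z$ exactly when $[u]_{\{v\}}$ does. So $\mu_z(v)$ is the parity of the number of members of $y$ that extend $z$. Consequently, $\mu_z$ is constant on each connected component of $X\setminus\kappa_z$.

The cops maintain a play $z$ such that they occupy $\beta_z$ and the robber's position $v\notin\beta_z$ has $\mu_z(v)=1$. This holds at the root. Since $z\notin T(\{v\})$, some child $z'$ of $z$ has $\mu_{z'}(v)=1$. The cops make that move. The robber stays in his component of $X\setminus\kappa_{z'}$, so either he is caught or the invariant holds for $z'$. Plays of length $k$ have no children, so he is caught within $k$ rounds.
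\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rankvar}]
Only one direction needs proof. Let $\D\subseteq\K$ be closed in $\K$ under homomorphisms and under $\equiv^{\CL^n_k}$. Then $\D$ is also closed under $\equiv^{\CL_k}$. Let $\mathcal T$ consist of the finite members of $\D$ of tree-depth at most $k$.

If $A\in\D$, then $G_kA\in\D$ by Theorem~\ref{t:main}. By \ref{F1}, every member of $\D$ therefore receives a homomorphism from a member of $\mathcal T$. Also by \ref{F1}, $\mathcal T$ has finitely many homomorphic equivalence classes. From each class that is minimal under $\to$ choose a core, that is, a member all of whose endomorphisms are automorphisms. Then $\D$ consists of the members of $\K$ that receive a homomorphism from one of these finitely many cores.

Let $X$ be one of them, and apply Lemma~\ref{l:cops}. We have $Y^1\in\D$, so some $X'\in\mathcal T$ satisfies $X'\to Y^1\to X$. Minimality gives $X\to X'$, and hence a homomorphism $g\colon X\to Y^1$. Since $\pi\circ g$ is an automorphism, $\pi$ has a right inverse. By the lemma, \ref{F3} and \ref{F2}, the condition $X\to A$ is expressible in $\EFO^n_k$. The disjunction over the chosen cores defines $\D$.
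\end{proof}

\section{The pebbling adjunction}\label{s:pebble}

\subsection{One and two pebbles}
\begin{proposition}\label{p:two}
For $n\leq2$, the $n$-pebbling adjunction satisfies \HP, also relative to finite structures.
\end{proposition}
\begin{proof}
Suppose that $A\to_nB$. Then there is a non-empty family $H$ of partial homomorphisms from $A$ to $B$ of size at most $n$, closed under restriction, in which every member of size less than $n$ extends to any given element of $A$. Let $S$ have universe $\bigcup H\subseteq A\times B$. A relation holds of a tuple in $S$ if it holds of the first components in $A$ and the set of entries belongs to $H$. Then $S\to B$, so it suffices to show that $A\sqcup A\leftrightarrow_nS\sqcup S$.

Duplicator always answers with an element lying over the same element of $A$. Suppose that Spoiler plays $v$ while the other pair is on $u$ and $u'$, with $u$ in the same structure as $v$. If $v=u$, she plays $u'$. Otherwise, if $\{u,v\}$ is the set of entries of a related tuple, she answers in the copy containing $u'$, by extending within $H$ or by projecting to $A$. In the remaining case she answers in the other copy. Each answer gives a partial isomorphism.
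\end{proof}

\subsection{A self-reproducing obstruction}
Let $\Gamma$ be the graph on $\mathbb N$ whose edges are $\{0,3\}$ and all $\{i,j\}$ with $0<|i-j|\leq2$. Note that $0,1,2,3$ form a $K_4$. A \emph{coloured graph} is a graph with a homomorphism to $\Gamma$, whose values we call colours. We regard it as a structure in the vocabulary $\{E_1,E_2,E_3\}$, where $E_d(u,v)$ means that $uv$ is an edge and the colour of $v$ exceeds that of $u$ by $d$. If a coloured graph is connected and has an edge coloured $\{0,3\}$, then every homomorphism from it to a coloured graph preserves colours.

\begin{definition}
Let $m\geq2$. An \emph{$m$-kite} is a coloured graph with an edge coloured $\{0,3\}$, whose vertices are partitioned as follows.
\begin{itemize}
\item The \emph{tail} is $t_m,t_{m+1},\dots$, where $t_i$ has colour $i$, and $t_it_j$ is an edge exactly when $0<|i-j|\leq2$.
\item The \emph{body} induces a finite tree $D$ whose colours are at most $m$. Every edge from $D$ to the tail ends in $t_m$ or $t_{m+1}$, and at least one ends in $t_m$.
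\end{itemize}
For an $m$-kite $F$ and $N>m$, we obtain $F[N]$ by deleting the $t_i$ with $i>N$.
\end{definition}

Given an $m$-kite $F$, put $p=t_{m+3}$ and define $F^+$ as follows. Keep the body, the tail, and one edge from $D$ to $t_m$. Replace the remaining edges between $D$ and the tail, using new vertices for each:
\begin{itemize}
\item an edge $d\,t_{m+1}$ becomes a path $d,w,p$, where $w$ has colour $m+1$;
\item an edge $d\,t_m$ becomes an edge $dw$ together with paths $w,w',p$ and $w,w'',p$, where $w,w',w''$ have colours $m,m+1,m+2$.
\end{itemize}
Then $F^+$ is an $(m+2)$-kite. Its body consists of $D$, $t_m$, $t_{m+1}$ and the new vertices. The purpose of the construction is that one pebble on $p$ can do the work of two pebbles on $t_m$ and $t_{m+1}$.

\begin{lemma}\label{l:transfer}
Let $F$ be an $m$-kite and $N\geq m+3$. There is an $r$ such that $F^+[N]\to Y$ whenever $F[N]\to X$ and Duplicator wins the $r$-round $3$-pebble game on $X$ and $Y$.
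\end{lemma}
\begin{proof}
Fix $f\colon F[N]\to X$ and a winning strategy. The lengths of the plays below depend only on $F$ and $N$, and we take $r$ to be their maximum.

Let Spoiler play $f(t_m),f(t_{m+1}),\dots,f(t_N)$, always moving the oldest pebble once all three are in use. The answers $y_m,\dots,y_N$ define a homomorphism from the truncated tail to $Y$.

Return to the position after the first two moves. Let Spoiler put the third pebble on $y_{m+3}\in Y$, and let $x\in X$ be the answer. Call this position $\Pi$. It gives $E_2(f(t_{m+1}),x)$. If Spoiler continues by moving the pebble on $y_{m+1}$ to $y_{m+2}$, the answer $x''$ satisfies $E_2(f(t_m),x'')$ and $E_1(x'',x)$.

Let $U$ be the subtree of $F^+$ formed by $t_m$, $D$ and the new vertices, rooted at $t_m$. Define $g\colon U\cup\{p\}\to X$ to agree with $f$ on $D\cup\{t_m\}$ and to send $p$ to $x$. Let it send the new vertices of colours $m,m+1,m+2$ to $f(t_m),f(t_{m+1}),x''$, respectively. By the previous paragraph, $g$ is a homomorphism on the induced substructure.

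From $\Pi$, let Spoiler leave one pair on $(x,y_{m+3})$ and use the other two alternately to follow $g$ along each branch of $U$. The answers define a homomorphism $U\cup\{p\}\to Y$ that sends $t_m$ to $y_m$ and $p$ to $y_{m+3}$. Every edge of $F^+[N]$ lies in the tail or in $U\cup\{p\}$, and these parts meet in $\{t_m,p\}$. So the two homomorphisms combine to give $F^+[N]\to Y$.
\end{proof}

\begin{lemma}\label{l:collapse}
Let $F$ be an $m$-kite, $N\geq m+3$, and $W$ a coloured graph with no $K_4$ minor. If $F^+[N]\to W$, then $F[N]\to W$.
\end{lemma}
\begin{proof}
Let $h\colon F^+[N]\to W$. It preserves colours. Put $u_i=h(t_i)$ and $S=\{u_{m+1},u_{m+2}\}$. The two vertices of $S$ are adjacent. Hence each component of $W\setminus S$ contains at most one common neighbour of them, since two would yield a $K_4$ minor. Let $C$ be the component of the common neighbour $u_m$. As $u_{m+3}$ is another common neighbour, it lies in a different component.

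The vertex $t_m$, the body $D$ and the new vertices of colour $m$ form a connected set with colours at most $m$. So $h$ maps this set into $C$. A new vertex of colour $m+1$ or $m+2$ is adjacent both to this set and to $p$. Its image therefore lies in $S$, and equals $u_{m+1}$ or $u_{m+2}$ according to its colour.

It follows that every new vertex of colour $m$ is sent to a common neighbour of $S$ in $C$, that is, to $u_m$. Thus the restriction of $h$ to $D$ and the tail preserves all the edges of $F[N]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pebble}]
The case $n\leq2$ is Proposition~\ref{p:two}. Let $n=3$. The graph $\Gamma$ is a $2$-kite with body $\{0,1\}$. Put $F_0=\Gamma$ and $F_{j+1}=F_j^+$, so that $F_j$ is a $(2j+2)$-kite.

For $N\geq2j+5$, take $r$ from Lemma~\ref{l:transfer} applied to $F_j$. Let $\psi_{j,N}$ be a $3$-variable first-order sentence defining the structures that are equivalent, in the $r$-round game, to some $X$ with $F_j[N]\to X$. Then for all $Y$,
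\[
F_j[N]\to Y\quad\Longrightarrow\quad Y\models\psi_{j,N}\quad\Longrightarrow\quad F_{j+1}[N]\to Y.
\]
Consider the sentence
\[
\varphi=\bigvee_{j\geq0}\ \bigwedge_{N\geq2j+5}\psi_{j,N}.
\]
Since $F_j[N]\subseteq F_j[N+1]$, it holds in $Y$ exactly when there is a $j$ such that $F_j[N]\to Y$ for all $N$. So $\varphi$ is preserved under homomorphisms, and $\Gamma\models\varphi$.

By Example~\ref{e:pebble}, $\mathbb P_3\Gamma$ is a coloured graph with no $K_4$ minor. If it satisfied $\varphi$, repeated use of Lemma~\ref{l:collapse} would give $\Gamma[N]\to\mathbb P_3\Gamma$ for large $N$. This is impossible, because $\Gamma[N]$ contains $K_4$. On the other hand, $\Gamma\to_3\mathbb P_3\Gamma$. Hence the class of models of $\varphi$ violates \HP, and $\varphi$ has no existential positive equivalent in $L^3_{\infty\omega}$.

For $n>3$, add unary symbols $O_1,\dots,O_{n-3}$ and a binary symbol $E$. Obtain $F^*$ from $F$ by adding elements $o_1,\dots,o_{n-3}$, with $O_i=\{o_i\}$ and with $E(o_i,v)$ for all $v\neq o_i$. Lemma~\ref{l:transfer} holds for the starred structures and $n$ pebbles. Spoiler first pebbles the images of the $o_i$ and never moves those pebbles. Every element played afterwards, in either structure, is an $E$-successor of the elements under them. Define $\varphi$ as before from the structures $F_j[N]^*$. It is preserved under homomorphisms and holds in $\Gamma^*$.

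Suppose that $F_j[N]^*\to\mathbb P_n(\Gamma^*)$ with $N\geq 2j+5$. The image $W$ of $F_j[N]$ lies over $\Gamma$, so it is a coloured graph. The images of the $o_i$ form a clique of size $n-3$, disjoint from $W$ and adjacent to all of $W$. A graph of tree-width less than $n$ has no $K_{n+1}$ minor, so $W$ has no $K_4$ minor. Lemma~\ref{l:collapse} gives the same contradiction as before. Thus $\mathbb P_n(\Gamma^*)\not\models\varphi$, although $\Gamma^*\to_n\mathbb P_n(\Gamma^*)$.
\end{proof}

\begin{remark}
For finite $\sigma$, the pebbling adjunction satisfies (S), (E2) and (A2). So (M) cannot be dropped from Corollary~\ref{c:HP}, and (A3) cannot be dropped from Theorem~\ref{t:original}.
\end{remark}

\begin{remark}
Theorem~\ref{t:rank}(c) has no $3$-variable analogue, even for first-order logic on finite structures. Take $\mathcal P=\{\Gamma[5]\}$, and let $\mathcal Q$ consist of the finite substructures of $\mathbb P_3(\Gamma[5])$. By Lemma~\ref{l:collapse}, the $3$-variable sentence $\psi_{0,5}$ satisfies the hypothesis of~(c). Yet every existential positive $3$-variable first-order sentence true in $\Gamma[5]$ is true in some member of $\mathcal Q$. With three variables, then, preservation holds by Theorem~\ref{t:rankvar} while interpolation fails.
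\end{remark}

\end{document}
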